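# Exceptional divisors which are not ruled are detected by the space of arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a variety over an algebraically closed field of characteristic zero. We call an exceptional divisor $E$ *strongly essential* if it remains essential when Nisnevich-local smooth models are allowed in place of resolutions. We prove that, in every dimension, these divisors are determined by the space of arcs: $E$ fails to be strongly essential if and only if its generic arc moves, over its own residue field, in a regular family of a specified kind. The strongly essential divisors include the image of the Nash map, all exceptional divisors which are not ruled, and the counterexamples of Ishii–Kollár and Johnson–Kollár. In particular, if $E$ is not ruled, then either $E$ belongs to the image of the Nash map, or every branch of $X_\infty^{\rm Sing}$ through its generic arc is singular.

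## 1. Introduction

J. Nash ([Na]) proposed to recognize the unavoidable part of a resolution of singularities of $X$ from the space $X_\infty^{\rm Sing}$ of arcs centered in $\operatorname{Sing}X$. Each irreducible component of this space gives an essential divisor, and this defines the *Nash map*. It is bijective for surfaces, by J. Fernández de Bobadilla and M. Pe Pereira ([FP]). In higher dimension it misses some essential divisors. The first examples, due to S. Ishii and J. Kollár ([IK]), are uniruled but not ruled. Later T. de Fernex ([dF]) and J. Johnson and J. Kollár ([JK]) found rational examples over threefolds.

Using wedges ([Le]) and the curve selection lemma ([Re1]), M. Lejeune-Jalabert and A. Reguera proved that the image of the Nash map contains every exceptional divisor which is not uniruled ([LR]). They asked how the remaining essential divisors can be determined from the space of arcs. T. de Fernex and R. Docampo then showed that the image contains all terminal valuations ([dFD1]). By the examples above, however, a full answer has to use more than the irreducible components. Reguera ([Re1], [Re2]) began the study of a finer invariant, the local ring of $X_\infty$ at the generic arc $P$ of a divisor $E$.

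In this paper we obtain a necessary and sufficient criterion in terms of that ring. In section 2 we consider its regular quotients, and we call such a quotient *saturated* if its tangent vectors, viewed as vector fields along the arcs, can be multiplied by power series in the parameter $t$ and include the rescaling of $t$ (def. 2.3). Every regular branch of a Nash component is saturated (lemma 2.4). The main step is to pass from a saturated quotient, whose residue field has infinite transcendence degree, to a wedge which parametrizes $E$ birationally (prop. 2.8). This uses a formal Frobenius theorem, Galois descent and a toric construction. It is analogous to the fact that linear varieties of minimal rational tangents come from projective bundles (see [Ara]).

In section 3 we prove that these quotients detect exactly which divisors are strongly essential (thm. 3.3). This extends the theorem of [LR] from divisors which are not uniruled to divisors which are not ruled, in the following form: the Nash map can miss such a divisor only if every Nash component containing its arcs is singular along them (cor. 3.5). The rational example of [JK] is detected as well (3.6).

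We do not characterize essential divisors in the classical sense. That notion already depends on the category in which resolutions are taken ([dF]). The appendix shows that strongly essential divisors can form a strictly smaller class, even if resolutions by algebraic spaces are allowed.

## 2. Regular germs in the space of arcs

**2.1.** Throughout, $k$ is algebraically closed of characteristic zero and $X$ is a $k$-variety of dimension $n$ with function field $K$. Divisorial valuations have value group $\mathbb Z$. We fix one, $\nu$, centered in $\operatorname{Sing}X$. Our statements are local at its center, so we assume $X=\operatorname{Spec}B$, and we write $J\subset B$ for the ideal of $\operatorname{Sing}X$.

Let $Y\to X$ be a resolution on which $\nu$ is given by a prime divisor $E$. Let $N_\nu\subset X_\infty$ be the closure, with reduced structure, of the image of the set $Y_\infty^E$ of arcs centered on $E$. We denote by $P$ its generic point and by $\kappa$ the residue field of $P$. Thus $\nu$ is in the image of the Nash map when $N_\nu$ is an irreducible component of $X_\infty^{\rm Sing}$.

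The generic arc $\gamma:B\to\kappa[[t]]$ is injective, and $\operatorname{ord}_t\circ\gamma=\nu$. Choose étale coordinates $z_1,\dots,z_n$ on an open set of $Y$ meeting $E$, with $z_1$ an equation of $E$, and write $\gamma(z_i)=\sum_j z_{i,j}t^j$. Since $\gamma$ lifts uniquely to $Y$, the field $\kappa$ is the function field of $Y_\infty^E$. Hence
$$\kappa=k(E)\,(z_{i,j}\ ;\ 1\le i\le n,\ j\ge 1)\tag{1}$$
is purely transcendental over $k(E)$.

Set $z=z_{1,1}$. Then $t$ is transcendental over $K$, and the residue field of $\operatorname{ord}_t$ on $K(t)$ is $k(E)(z)$. The $k(E)$-derivation $\partial_0$ of $\kappa$ given by $\partial_0z_{i,j}=jz_{i,j}$ satisfies $\partial_0\gamma=t\partial_t\gamma$.

Suppose that $\mu\ne\nu$ is a divisorial valuation with $N_\nu\subset N_\mu$. The ring $\widehat{\mathcal O}_{N_\mu,P}$ is Noetherian, and it has positive dimension by the curve selection lemma ([Re1], th. 4.1 and cor. 4.8; see also [dFD2]). We call its quotients by minimal primes the *branches* of $N_\mu$ at $P$.

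**2.2.** All derivations are $k$-linear. Let $A=F[[s_1,\dots,s_r]]$, with $F$ a field containing $k$. A derivation from $A$ to a finite $A$-module is continuous. It is determined by its values on the $s_j$ and on a transcendence basis of $F$, and these values are arbitrary. So $\operatorname{Der}(A)$ is a product of copies of $A$, and
$$\operatorname{Der}(A)/\mathfrak m_A\operatorname{Der}(A)=\operatorname{Der}(A,F).$$

We say that a homomorphism from $B$ to a regular local ring $R$ *meets $\operatorname{Sing}X$ in codimension one* if $JR$ is contained in a proper principal ideal. Equivalently, $JR$ is a proper ideal of height at most one. This property ascends along local homomorphisms of regular local rings, and descends along flat ones.

**Definition 2.3.** A *regular germ* at $P$ is a complete regular local ring $A$, together with a local homomorphism $\mathcal O_{X_\infty,P}\to A$ which induces an isomorphism of residue fields and satisfies $PA=\mathfrak m_A$. Set $C=A[[t]]$, and let $\Phi:B\to C$ be the corresponding family of arcs. Letting $\operatorname{Der}(A)$ act on $C$ coefficientwise, we put
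$$\Lambda=\{\partial\circ\Phi\ ;\ \partial\in\operatorname{Der}(A)\}\subset\operatorname{Der}(B,C).$$
The germ is *saturated* if $D\circ\Phi\in\Lambda$ for every $D\in\operatorname{Der}(C)$ with $Dt\in tC$. It is *admissible* if $\dim A\ge1$ and

(a) $\Phi^{-1}(tC)\neq0$, that is, the centers of the arcs of the family are not dense in $X$;

(b) $\Phi$ meets $\operatorname{Sing}X$ in codimension one.

Conditions (a) and (b) are automatic if the germ lies in $X_\infty^{\rm Sing}$, since then $\Phi(J)\subset tC$. Note that no extension of $\kappa$ is allowed.

**Lemma 2.4.** *Let $N_\nu\subsetneq N_\mu$. Every regular branch $A$ of $N_\mu$ at $P$ is a saturated regular germ of positive dimension satisfying (a). It is admissible if $\mu$ is centered in $\operatorname{Sing}X$.*

*Proof:* Only saturation needs an argument. Write $N=N_\mu$, and let $b\mapsto\sum b_jt^j$ be the universal arc $B\to\mathcal O(N)[[t]]$. Let $\mathbb T$ be the affine space of power series without constant term. An arc $\alpha:\mathcal O(N)\to S[[t]]$ and a series $\tau\in tS[[t]]$ give an arc $b\mapsto\sum_j\alpha(b_j)\tau^j$ on $X$. This defines a morphism
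$$\delta:N_\infty\times\mathbb T\longrightarrow X_\infty .$$

We claim that its image lies in $N$. In characteristic zero, the arc space of a variety is irreducible ([Kol], chap. IV, prop. 10). The same holds for $N$, since $\mathcal O(N)$ is a filtered union of finitely generated domains. So it is enough to consider the generic point $(\alpha,\tau)$. There $\alpha$ extends to the function field of $N$. We can therefore apply the substitution $\sum a_jt^j\mapsto\sum\alpha(a_j)\tau^j$ to the lifting of the generic arc of $N$ to a resolution on which $\mu$ is a divisor. The result is an arc centered on that divisor, which proves the claim.

Now let $D\in\operatorname{Der}(C)$ with $Dt\in tC$. The homomorphism $\exp(\varepsilon D)\circ\Phi:B\to A[[\varepsilon]][[t]]$ is the image under $\delta$ of an $A[[\varepsilon]]$-point, with $\tau=\exp(\varepsilon D)t$. As $A[[\varepsilon]]$ is reduced, it is a point of $N$. It induces a homomorphism $\widehat{\mathcal O}_{N,P}\to A[[\varepsilon]]$ which reduces modulo $\varepsilon$ to the quotient map onto $A$. Its kernel is a prime contained in the minimal prime defining $A$, so the two are equal. We get a homomorphism $A\to A[[\varepsilon]]$ of the form $a\mapsto a+\varepsilon\,\partial a+\cdots$. Comparing coefficients of $\varepsilon$ gives $D\circ\Phi=\partial\circ\Phi$. ∎

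**Lemma 2.5.** *If $A$ is a saturated regular germ, then $\Lambda$ is a free $C$-module of rank $n$.*

*Proof:* Saturation, applied to $g\partial$ with $g\in C$, shows that $\Lambda$ is a $C$-submodule of the finite $C$-module $\operatorname{Der}(B,C)$. The image of $\mathcal O_{X_\infty,P}$ is dense in $A$. Hence the two maps
$$\operatorname{Der}(A)\to\operatorname{Der}(B,C),\qquad \operatorname{Der}(A,\kappa)\to\operatorname{Der}(B,\kappa[[t]])\tag{2}$$
are injective.

By the first, $\Lambda$ is a product of copies of $A$, so a regular system of parameters $s_1,\dots,s_r$ of $A$ is a regular sequence on $\Lambda$. By the second, $\Lambda/(s)\Lambda$ is a torsion free $\kappa[[t]]$-module. Thus $s_1,\dots,s_r,t$ is a regular sequence on $\Lambda$, and $\Lambda$ is free by the Auslander–Buchsbaum formula. Finally, $\Lambda/(s)\Lambda$ lies between $\operatorname{Der}(\kappa)\circ\gamma$ and $\operatorname{Der}(B,\kappa[[t]])$. Both have rank $n$, the former by (1). ∎

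The next lemma is a formal Frobenius theorem in which the derivations may act nontrivially on the residue field.

**Lemma 2.6.** *Let $(C,\mathfrak m)$ be a complete regular local $k$-algebra with algebraically closed residue field $\Omega$. Let $B'\subset C$ be a finitely generated $k$-subalgebra of dimension $m$, and suppose that the image of $\operatorname{Der}(C)\to\operatorname{Der}(B',C)$ is free of rank $m$. Let $\mathcal F$ be the kernel of this map, and let $R\supset B'$ be the ring of elements killed by $\mathcal F$.*

*Then $R$ is a complete regular local ring, $R\to C$ is local and flat, and the residue field $L$ of $R$ satisfies $\dim R+\operatorname{tr.deg}_kL=m$. If $\mathcal F(\mathfrak m)\subset\mathfrak m$, then $L$ is the field of constants of $\mathcal F$ in $\Omega$, and $\operatorname{gr}C=\Omega\otimes_L\operatorname{gr}R$.*

*Proof:* Suppose first that $Dx=1$ for some $D\in\mathcal F$ and $x\in\mathfrak m$. By Zariski's lemma ([Za], lemma 4), $C=C_1[[x]]$, where $C_1=\ker D$ contains $B'$. The derivations of $C$ are the sums $gD+\sum x^jD_j$, with $g\in C$ and $D_j\in\operatorname{Der}(C_1)$. It follows that $(C_1,B')$ satisfies the hypothesis and has the same ring $R$. By induction on $\dim C$, we may assume $\mathcal F(\mathfrak m)\subset\mathfrak m$.

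Write $\operatorname{gr}C=\Omega[x_1,\dots,x_c]$. Each $D\in\mathcal F$ acts on this ring as $\bar D+\ell_D$, where $\bar D\in\operatorname{Der}(\Omega)$ acts on the coefficients and $\ell_D$ is a linear vector field. Since $\mathcal F$ is a direct summand of corank $m$, the $\bar D$ form a subspace of codimension $m-c$ in $\operatorname{Der}(\Omega)$. Their field of constants $L$ is algebraically closed, and $\operatorname{tr.deg}_kL\le m-c$.

*Initial forms of $B'$.* Let $Q$ be the completion of $\operatorname{Frac}C$ for the $\mathfrak m$-adic order. Derivations of $C$ extend continuously to $Q$. Hensel's lemma, applied to residues and then to the extraction of roots, gives:

(H) If a subfield $K_1\supset k$ is algebraically closed in $Q$, then every nonzero homogeneous element of $\Omega(x)$ which is algebraic over $\operatorname{gr}K_1$ is the initial form of an element of $K_1$.

Choose $f_1,\dots,f_{m'}\in B'$ whose initial forms $F_1,\dots,F_{m'}$ are algebraically independent over $k$, with $m'$ maximal. Let $K_1$ be the algebraic closure of $k(f_1,\dots,f_{m'})$ in $Q$. The field $K_1(B')$ is algebraic over $B'$, so its graded ring is algebraic over $k[F_1,\dots,F_{m'}]$. By (H), $K_1$ is dense in it. Hence a derivation of $C$ which kills the $f_i$ kills $B'$. The rank hypothesis now gives $m'=m$.

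*Removing the linear parts.* We have $\bar DF_i=-\ell_DF_i$ for $D\in\mathcal F$. The vectors $(\partial F_i)_i$, for $\partial\in\operatorname{Der}(\Omega)$ or $\partial=\partial/\partial x_j$, span $\Omega(x)^m$. Modulo the $c$ vectors $(\partial F_i/\partial x_j)_i$, the others span a space of dimension at most $m-c$. So these $c$ vectors are independent, and no nonzero linear vector field kills all the $F_i$.

Consider the $GL_c(\Omega)$-orbit of $F=(F_1,\dots,F_m)$ in the space of tuples of forms. Let $G$ be a polynomial vanishing on it, and let $g\in GL_c(k)$. The vector $(\bar DF)\circ g$ is tangent to the orbit at $F\circ g$. Applying $\bar D$ to $G(F\circ g)=0$ therefore gives $(\bar DG)(F\circ g)=0$. So the ideal of the orbit is stable under all the $\bar D$.

A subspace stable under a set of derivations is defined over their field of constants, as a reduced echelon basis shows. Hence the closure of the orbit is defined over $L$, and the orbit has an $L$-point. After a linear change of the $x_j$, we have $F_i\in L[x]$. Then $\ell_DF_i=0$, so $\ell_D=0$ for all $D\in\mathcal F$. Thus $\mathcal F$ acts on $\Omega[x]$ through the coefficients only. Moreover $\operatorname{tr.deg}_kL=m-c$, and $L[x]$ is algebraic over $k[F]$.

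*Lifting.* Let $K_2$ be the algebraic closure of $\operatorname{Frac}B'$ in $Q$. It is killed by $\mathcal F$. By (H), every nonzero homogeneous element of $L(x)$ is the initial form of an element of $K_2$.

Given a form $h\in L[x]$, choose $g\in K_2$ and $a\in C$ with initial form $h$. If $g\ne a$, let $N=\operatorname{ord}(g-a)$, and let $u/v$ be the initial form of $g-a$. We take $u,v$ coprime, with one coefficient of $v$ equal to $1$. For $D\in\mathcal F$ we have $D(g-a)=-Da\in C$, so $\bar D(u/v)$ is a polynomial. Therefore $v$ divides $\bar Dv$, which forces $\bar Dv=0$. So $v\in L[x]$, and the class of $u$ in $\Omega\otimes_L(L[x]/v)$ is killed by all the $\bar D$. We conclude that
$$u/v\in L(x)_N+\Omega[x]_N .$$
We can thus increase $\operatorname{ord}(g-a)$ by modifying $g$ in $K_2$ and $a$ in $C$ by terms of order at least $N$. In the limit, $a$ becomes an element of $R$ with initial form $h$.

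Hence the closed subring $R$ of $C$ has graded ring $L[x]$. It is therefore complete regular local, and a regular system of parameters of $R$ is one of $C$. The lemma follows. ∎

**Definition 2.7.** A *birational wedge* for $\nu$ is an injective $k$-homomorphism $\Psi:B\to K_0[[x,y]]$, with $K_0$ a field, such that the $(x,y)$-adic order restricts to $\nu$ and the induced map of residue fields $k(E)\to K_0(y/x)$ is an isomorphism.

If such a wedge exists, then $E$ is *ruled*, that is, birational to the product of a variety with $\mathbb P^1$.

**Proposition 2.8.** *Let $A$ be a saturated regular germ of positive dimension satisfying (a). Then $\nu$ has a birational wedge. If $A$ also satisfies (b), the wedge can be chosen to meet $\operatorname{Sing}X$ in codimension one.*

*Proof:* Write $A=\kappa[[s]]$, with $s=(s_1,\dots,s_r)$. Let $\Omega$ be an algebraic closure of $\kappa$. The group $\Gamma=\operatorname{Gal}(\Omega/\kappa)$ acts on the coefficients of $\bar C=\Omega[[s,t]]$ and of $\Omega[[t]]$. We regard $B[t]$ as a subring of both.

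*Step 1: a ring of constants.* By saturation and lemma 2.5, the image of $\operatorname{Der}(C)$ in $\operatorname{Der}(B[t],C)$ is $\Lambda\oplus C\partial_t$, which is free of rank $n+1$. By 2.2, the corresponding image for $\bar C$ is the closure of the $\bar C$-span of this module. That span is closed, and it is free by flatness. Lemma 2.6 gives a $\Gamma$-stable complete regular local ring $R$, with $B[t]\subset R\subset\bar C$ and
$$\dim R+\operatorname{tr.deg}_k(R/\mathfrak m_R)=n+1.\tag{3}$$
By faithful flatness, $B\cap tR\neq0$, and condition (b), if it holds, descends to $R$.

By saturation, $t\partial_t\Phi=\partial\Phi$ for some $\partial\in\operatorname{Der}(A)$. The derivation $\theta=t\partial_t-\partial$ extends to $\bar C$, commutes with $\Gamma$, and satisfies
$$\theta(B)=0,\qquad\theta t=t.$$
It preserves $B[t]$, so $[\theta,\mathcal F]\subset\mathcal F$ and $\theta(R)\subset R$. By the injectivity of the second map in (2), $\partial$ induces $\partial_0$ on $\kappa$. So $\theta$ induces $t\partial_t-\partial_0$ on $\Omega[[t]]=\bar C/(s)$. We denote this derivation by $\theta$ as well.

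*Step 2: blowing up.* The valuation $\operatorname{ord}_t$ dominates the image of $R$ in $\Omega[[t]]$. On the fraction field of this image, its residue field contains $k(E)(z)$. By (3), this residue field has transcendence degree at least $\dim R-1$ over $R/\mathfrak m_R$. Abhyankar's inequality ([Ab], th. 1) then shows that $R\to\Omega[[t]]$ is injective and that equality holds. So the residue field is algebraic over $k(E)(z)$, and the quadratic transforms of $R$ along $\operatorname{ord}_t$ reach the valuation ring after finitely many steps ([Ab], prop. 3).

We have $\dim R\ge2$. Otherwise $R$ is a discrete valuation ring with uniformizer $t$ which dominates $\mathcal O_{Y,E}$. The family $\Phi$ then lifts to a family of arcs centered on $E$, so $PA=0$, contradicting $\dim A\geq1$.

Let $R_1\subset\Omega[[t]]$ be the last quadratic transform of dimension at least $2$. Its order function is $\operatorname{ord}_t$. It is stable under $\Gamma$, and also under $\theta$, because $\theta$ preserves the maximal ideal at each step. Complete $R_1$, and replace a coefficient field by its algebraic closure in $\Omega[[t]]$. We obtain a complete regular local ring $T\subset\Omega[[t]]$ with algebraically closed residue field, whose order function is still $\operatorname{ord}_t$.

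The ring $T$ is the smallest closed local subring of $\Omega[[t]]$ dominating $R_1$ with that residue field, so it is $\Gamma$-stable. It is $\theta$-stable, since derivations extend uniquely to algebraic extensions. Moreover, $T$ satisfies (3), $\dim T\ge2$, $B\cap tT\ne0$, and $T$ inherits (b).

*Step 3: linearization.* We construct a subring $S=L[[y_0,\dots,y_e]]$ of $T$, with $e\ge1$, which contains $B$, has order function $\operatorname{ord}_t$ and inherits (b). We also give each $y_i$ a weight $a_i\in\mathbb Q$, in such a way that:

(S1) $\Gamma$ preserves $L$, $Ly_0$, $Ly_1+\dots+Ly_e$ and the weights;

(S2) the elements of $B$ involve only monomials of weight $0$, and $\theta$ acts on $\operatorname{gr}S=L[y]$ as multiplication by the weight;

(S3) either all the $a_i$ are $0$, or $a_0=1$ and $a_1,\dots,a_e$ are not all equal.

Suppose first that $\theta(T)\not\subset\mathfrak m_T$. Then $\theta$ is part of a basis of $\operatorname{Der}(T)$, which is free of rank $n+1$. The map $\operatorname{Der}(T)\to\operatorname{Der}(B,T)$ has rank $n$, since $B$ contains $n$ elements with algebraically independent initial forms. So its kernel is $T\theta$ and its image is free. By lemma 2.6, $S=\ker(\theta|_T)$ is complete regular, $T$ is flat over $S$, and $\operatorname{gr}T$ is obtained from $\operatorname{gr}S$ by extension of scalars. The line spanned by $t$ in $\mathfrak m_T/\mathfrak m_T^2$ is $\theta$-stable. It therefore comes from a line in $\mathfrak m_S/\mathfrak m_S^2$, which is $\Gamma$-stable. In this case we give all of $S$ weight $0$.

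Suppose now that $\theta(T)\subset\mathfrak m_T$, and take $S=T$. Then $\theta$ acts linearly on $\mathfrak m_T/\mathfrak m_T^2=Vt$, where $V\subset\Omega$ consists of elements algebraic over $k(E)(z)$. Expand these elements as Puiseux series in $z$ over $\overline{k(E)}$, so that $\partial_0=z\,d/dz$. They are killed by a nonzero polynomial in $\partial_0$ with coefficients in $\overline{k(E)}$, so only finitely many exponents occur. Hence $\theta$ is diagonalizable on $\operatorname{gr}T$, with rational eigenvalues. Its generalized eigenspaces define compatible $\Gamma$-stable $\mathbb Q$-gradings of the rings $T/\mathfrak m_T^N$. These are the weights. The ring $B$ has weight $0$, and $t$ has weight $1$ and spans a $\Gamma$-stable line.

In both cases $\Gamma$ acts on $S/\mathfrak m_S^N\subset\Omega[t]/(t^N)$ with open stabilizers, so we can average over $\Gamma$. Lift a $\Gamma$-fixed transcendence basis of the residue field to $\Gamma$-fixed elements of weight $0$. The algebraic closure in $S$ of the field they generate is a $\Gamma$-stable coefficient field $L$, of weight $0$ by Hensel's lemma. By averaging, choose a $\Gamma$-stable graded complement to the given line in $\mathfrak m_S/\mathfrak m_S^2$. Choose in the same way an equivariant graded $L$-linear section $\mathfrak m_S/\mathfrak m_S^2\to\mathfrak m_S$. This gives coordinates satisfying (S1) and (S2), with $y_0=t$ in the second case.

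It remains to check (S3) in the second case. Suppose $a_1=\dots=a_e=a$. There are nonconstant monomials of weight $0$, so $a\le0$. In such a monomial, the exponent of $t$ is $\lambda$ times the degree, where $\lambda=-a/(1-a)\in[0,1)$. So the $tT$-adic valuation restricts to $\lambda\nu$ on $K$. Its values are integers, so $\lambda=0$. This contradicts $B\cap tT\ne0$.

*Step 4: a toric surface.* Give $y_0$ bidegree $(1,0)$ and $y_1,\dots,y_e$ bidegree $(0,1)$. Let $\mathcal H$ be the group of nonzero bihomogeneous elements of $L(y)$ which are fixed by $\Gamma$ and have weight $0$. Let $M\subset\mathbb Z^2$ be the group of their bidegrees. The elements of bidegree $(0,0)$, together with $0$, form a field $K_0$. By (S1) and (S2), the nonzero bihomogeneous components of an element of $B$ lie in $\mathcal H$.

By (S3), there are two Laurent monomials of weight $0$ with independent bidegrees. Taking products over their finite $\Gamma$-orbits, we see that $M$ has rank $2$. The vector $\sigma=(1,1)$ is primitive in the dual lattice $M^\vee\supset\mathbb Z^2$, because $\sigma(M)$ contains the values of $\nu$.

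Choose $p_1\in M^\vee\cap[0,1]^2$ off the diagonal and as close to it as possible. The triangle with vertices $0,\sigma,p_1$ contains no other lattice point. Hence $p_1$ and $p_2=\sigma-p_1$ form a basis of $M^\vee$, and both lie in $[0,1]^2$. Choose $u_1,u_2\in\mathcal H$ whose bidegrees form the dual basis. They have order $1$, and $u_2/u_1$ is transcendental over $K_0$. An element of $\mathcal H$ of bidegree $d$ lies in $K_0u_1^{p_1(d)}u_2^{p_2(d)}$. Therefore
$$B\subset K_0[[u_1,u_2]]\subset\Omega[[t]],$$
and the order function of the middle ring is $\operatorname{ord}_t$.

The residue field $K_0(u_2/u_1)$ of this order function embeds in $\Omega$ and contains $k(E)$. It is algebraic over $k(E)(z)$, and it is killed by $\partial_0$, by (S2). So it is algebraic over $k(E)$. It is also fixed by $\Gamma$, so it lies in $\kappa$. By (1), it equals $k(E)$. We have found a birational wedge.

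Assume finally that (b) holds. If both coordinates of some $p_i$ are positive, then $u_i$ divides every element of $J$. Otherwise $\{p_1,p_2\}=\{(1,0),(0,1)\}$ and $M=\mathbb Z^2$. Put $L'=L(y_2/y_1,\dots,y_e/y_1)$. Then $L'[[y_0,y_1]]=L'[[u_1,u_2]]$ dominates $S$ and is flat over $K_0[[u_1,u_2]]$, so we conclude by 2.2. ∎

## 3. Strongly essential divisors

We call $\nu$ *essential* if it appears as a divisor on every resolution in which the inverse image of $\operatorname{Sing}X$ is a divisor. This is called divisorially essential in [IK].

**Definition 3.1.** A *local model* for $\nu$ is a dominant generically finite morphism $\pi:Y'\to X$ from a smooth variety, together with a divisorial valuation $w$ centered on $Y'$ which extends $\nu$ and has the same residue field. We say that $\nu$ is *strongly essential* if, on no local model, the center of $w$ is strictly contained in a prime divisor $D\subset\pi^{-1}(\operatorname{Sing}X)$.

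The condition on $w$ means that $\mathcal O_\nu$ and $\mathcal O_w$ have the same henselization. A local model is thus a resolution which is only required to exist locally at $\nu$ for the Nisnevich topology.

**Lemma 3.2.** *If $\nu$ is not strongly essential, there is a local model on which $w$ is the order of vanishing along a smooth subvariety $Z$ of codimension $2$, contained in a prime divisor $D\subset\pi^{-1}(\operatorname{Sing}X)$.*

*Proof:* Start with a local model violating the condition in 3.1. After shrinking and performing quadratic transforms along $w$, we may assume that $w$ is the order function of the local ring at its center, with parameters $x,y_1,\dots,y_e$ and $e\ge1$. Now blow up $(y_1,\dots,y_e)$. The local ring at the new center has parameters $x,y_1$, and $w$ is still its order function. By 2.2, this ring still meets $\operatorname{Sing}X$ in codimension one. ∎

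**Theorem 3.3.** *Let $X$ be a variety over an algebraically closed field of characteristic zero. Let $\nu$ be a divisorial valuation centered in $\operatorname{Sing}X$, with generic arc $P$. The following conditions are equivalent:*

(i) *$\nu$ is not strongly essential.*

(ii) *There is an admissible saturated regular germ of dimension one at $P$.*

(ii') *There is an admissible saturated regular germ at $P$.*

(iii) *There is a birational wedge for $\nu$ which meets $\operatorname{Sing}X$ in codimension one.*

*Proof:* Clearly (ii) implies (ii'), and (ii') implies (iii) by proposition 2.8.

Assume (i), and take a local model as in lemma 3.2. We may assume that $Y'$ is affine, with étale coordinates $x,y,x_3,\dots,x_n$ such that $Z=\{x=y=0\}$. Let $P'$ be the generic point of the set of arcs centered on $Z$; it is the generic arc of $w$. Since $\widehat{\mathcal O}_\nu=\widehat{\mathcal O}_w$, the point $P'$ maps to $P$ and has residue field $\kappa$.

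Let $A$ be the completed local ring at $P'$ of the scheme of arcs of $Y'$ centered on $\{x=0\}$. It is a discrete valuation ring, whose uniformizer $s$ is the constant coefficient of $y(t)$. The other nonzero coefficients of the coordinates give a transcendence basis of $\kappa$. By 2.2, the derivations of $A$ induce exactly the derivations $\mathcal O(Y')\to A[[t]]$ which send $x$ into $tA[[t]]$. This gives the saturation condition. Condition (a) holds because $\{x=0\}$ does not dominate $X$, and (b) holds because $Z\subset D$.

It remains to check that $PA=\mathfrak m_A$ (for birational morphisms, compare [Re2]). If not, the image of $\mathcal O_{X_\infty,P}$ in $A/\mathfrak m_A^2$ is a coefficient field. So there is a derivation $A\to\kappa$ which kills this image but not $s$. It induces a nonzero derivation $\mathcal O(Y')\to\kappa[[t]]$ which kills $B$. This is impossible, since $\mathcal O(Y')$ embeds in $\kappa[[t]]$ and is algebraic over $B$. So (ii) holds.

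Assume (iii), and let $\Psi:B\to K_0[[x,y]]$ be the wedge. The field $K_0$ is finitely generated of transcendence degree $n-2$. For generators $f_i$ of $J$, write $\Psi(f_i)=gh_i$ with $g$ a nonunit. By Artin's approximation theorem ([Art], th. 1.10), we can approximate $(\Psi,g,h_i)$ to any order by a solution $(\Psi',g',h_i')$ of the same equations in the henselization of $K_0[x,y]_{(x,y)}$. This solution lies in the local ring of a smooth $n$-dimensional variety $Y'$ along a subvariety $Z$ of codimension $2$ with function field $K_0$. Let $w$ be the order of vanishing along $Z$.

Choose an open set $\operatorname{Spec}B[b_1/b_0,\dots,b_l/b_0]$ of $Y$ meeting $E$, on which $b_1/b_0$ is an equation of $E$. If the approximation is close enough, $\Psi$ and $\Psi'$ give the same initial forms to the $b_j$ and to a set of generators of $B$. Then $\Psi'$ extends to a local homomorphism $\mathcal O_\nu\to\mathcal O_w$ which sends a uniformizer to a uniformizer and is an isomorphism on residue fields. So, after shrinking, $(Y',w)$ is a local model. Any component of $\{g'=0\}$ through $Z$ shows that (i) holds. ∎

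**Corollary 3.4.** *If $\nu$ is in the image of the Nash map, or if $E$ is not ruled, then $\nu$ is strongly essential. If $\nu$ is strongly essential, then it is essential, even for resolutions by algebraic spaces.*

*Proof:* Suppose that $\nu$ is not strongly essential. Then $E$ is ruled by (iii). Take $Z\subset D$ as in lemma 3.2. The image in $X_\infty^{\rm Sing}$ of the generic arc centered on $D$ specializes to $P$. If $N_\nu$ were an irreducible component, this image would be $P$, so $\operatorname{ord}_D=w$ on $B$. Every nonzero element of $B$ would then be, in $\mathcal O_{Y',Z}$, a unit times a power of an equation of $D$. This gives $k(E)\subset k(Z)$, which is absurd.

The last assertion is clear for resolutions by varieties. For an algebraic space, use an étale neighborhood of the generic point of the center of $\nu$ with trivial residue extension. ∎

**Corollary 3.5.** *Let $\mu$ be a divisorial valuation such that $N_\nu\subsetneq N_\mu$. If some branch of $N_\mu$ at $P$ is regular, then $E$ is ruled. If in addition $\mu$ is centered in $\operatorname{Sing}X$, then $\nu$ is not strongly essential.*

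*In particular, suppose that $E$ is not ruled, or more generally that $\nu$ is strongly essential. Then either $\nu$ belongs to the image of the Nash map, or all the branches at $P$ of all the irreducible components of $X_\infty^{\rm Sing}$ containing $P$ are singular.*

*Proof:* Combine lemma 2.4 with proposition 2.8 and theorem 3.3. For the last assertion, recall that every irreducible component of $X_\infty^{\rm Sing}$ is of the form $N_\mu$ ([Na], [IK]). ∎

**3.6.** The divisors missed by the Nash map in [IK] are not ruled, so they are strongly essential. We check that the same is true of the rational example of [JK].

Let $X$ be the hypersurface $xy=z^2-u^m$, with $m\ge5$ odd. The blow-up of the origin has a chart
$$x_1y_1=z_1^2-u^{m-2},\qquad (x,y,z)=u\,(x_1,y_1,z_1).$$
Let $\nu$ be given by the blow-up of the origin of this chart, whose exceptional divisor is a quadric cone. By [JK], $\nu$ is not in the image of the Nash map.

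Suppose that there is a wedge as in (iii). Since $u$ has order $1$, the common factor of $x,y,z,u$ is $u$. So $x_1,y_1,z_1$ are power series, of order $1$. The equation shows that their initial forms are proportional. Since the wedge is birational, the initial form of $u$ is not proportional to them. Reducing modulo $x_1$ gives $z_1^2=u^{m-2}$ in $K_0[[u]]$, which is impossible. Hence $\nu$ is strongly essential.

## 4. Appendix

We show that local models cannot be replaced by resolutions in theorem 3.3, even in the category of algebraic spaces. The use of discrepancies and factoriality follows [dF].

**Proposition 4.1.** *There is an isolated hypersurface singularity of dimension $4$ with a divisor which is essential for resolutions by algebraic spaces, but is not strongly essential.*

*Proof:* Let $X\subset\mathbb A^5$ be defined by
$$u_0x^2+u_1y^2+z^3+z(u_0^4+u_1^4)+f_7=0,$$
where $f_7$ is a general form of degree $7$. By Bertini's theorem, the origin is the only singular point. Its blow-up $X_1$ has a reduced irreducible exceptional divisor $F$, of discrepancy $1$. In the chart $u=u_0$, $\tau=u_1/u_0$, the equation of $X_1$ is
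$$x^2+\tau y^2+z^3+(1+\tau^4)zu^2+u^4f_7(1,\tau,x,y,z)=0 .$$

Let $\ell$ be the line $x=y=z=u=0$, and let $S$ be the henselized local ring of $X_1$ at its generic point. After a formal change of $x,y$ by terms of higher order,
$$\widehat S=k(\tau)[[x,y,z,u]]/(x^2+\tau y^2+h_1h_2),$$
where $h_1,h_2\in k(\tau)[[z,u]]$ have initial forms $z$ and $z^2+(1+\tau^4)u^2$. Geometrically this is an isolated $cA_2$ singularity, so it is terminal ([Rd]). Let $\nu$ be given by the exceptional divisor $x^2+\tau y^2=0$ of the blow-up of $\ell$. Its discrepancy is $1$ over $X_1$ and $2$ over $X$, and $\nu(J)=1$.

Set $\xi=x+\sqrt{-\tau}\,y$ and $\eta=x-\sqrt{-\tau}\,y$. Let $K_0=k(\sqrt{-\tau},\rho)$, with $\rho$ a new variable. The equations $h_1=\rho\xi$ and $\eta=-\rho h_2$ define a map $\widehat S\to K_0[[\xi,u]]$. The initial forms of $x,y,z,u$ are $\xi/2$, $\xi/(2\sqrt{-\tau})$, $\rho\xi$ and $u$. So this is a birational wedge for $\nu$, on which $u$ divides $J$. By theorem 3.3, $\nu$ is not strongly essential.

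Next we show that $S$ is $\mathbb Q$-factorial. Over $k(\tau,\sqrt{-1-\tau^4})$, the series $h_1h_2$ splits into three smooth factors $g_i$. By faithful flatness, $\operatorname{Cl}(S)$ embeds in the class group of
$$\overline{k(\tau)}[[\xi,\eta,z,u]]/(\xi\eta+g_1g_2g_3),$$
which is generated by the ideals $(\xi,g_i)$ ([Ko], 2.2.7). Take an automorphism of $\overline{k(\tau)}$ over $k(\tau,\sqrt{-1-\tau^4})$ which changes the sign of $\sqrt{-\tau}$. It exchanges $(\xi,g_i)$ and $(\eta,g_i)$, so it acts as $-1$ on this class group. As it fixes $\operatorname{Cl}(S)$, the latter is killed by $2$.

Now let $Y\to X$ be a resolution by an algebraic space. Suppose that the center $Z$ of $\nu$ is strictly contained in an exceptional prime divisor $D$. Since $\nu(J)=1$, $D$ is the only exceptional divisor through $Z$, and $J\mathcal O_Y=\mathcal O_Y(-D)$ at the generic point of $Z$. So the blow-up $Y_1$ of $J\mathcal O_Y$ agrees with $Y$ at that point, and it maps to $X_1$. Writing $k_D$ for the discrepancy of $D$ over $X$, we have
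$$2\ge\operatorname{codim}Z-1+k_D .$$
The center of $D$ on $X_1$ contains $\ell$. If $D\neq F$, then $k_D\ge2$, because $S$ is terminal. Hence $D=F$ and $\operatorname{codim}Z=2$. Thus $Z$ gives a curve $Z_0$ in the closed fiber of $Y_S=Y_1\times_{X_1}\operatorname{Spec}S$ which lies in no exceptional divisor of $Y_S\to\operatorname{Spec}S$.

Let $\mathcal O$ be the henselized local ring of $Y_S$ at a general closed point of $Z_0$, and let $g\in\mathcal O$ restrict to a uniformizer of $Z_0$. Since $S$ is henselian, $\mathcal O/(g)$ is finite over $S$. It defines a prime divisor $H\subset Y_S$ which meets the closed fiber in a single point. Some positive multiple of the image of $H$ in $\operatorname{Spec}S$ is the divisor of an element $a\in\mathfrak m_S$. This element vanishes on $Z_0$, so $Z_0$ lies in $H$ or in an exceptional divisor. Both are impossible. Hence $\nu$ is essential. ∎
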